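\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\im}{\mathbf{Im}}
\newcommand{\C}{\mathcal C}
\newcommand{\CC}{\mathbf C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cat}[1]{#1\text{-}\mathbf{Cat}}
\newcommand{\CCat}[1]{#1\text{-}\mathbf{CubCat}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repkey}{Proposition \ref{prop:key}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Cubical $(\omega,p)$-categories through cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
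In this article we give a short proof of Lucas's theorem that the
Al-Agl--Brown--Steiner equivalence restricts to an equivalence between
globular and cubical $(\omega,p)$-categories, for every $p$.

The argument takes place among the cells whose lateral faces are identities,
which we call cylinders. Folding or unfolding a cylinder only composes it with
identities, and so cannot affect its invertibility. The proof needs one
$3\times 3$ pasting diagram. It uses no shells, thin fillers, inverses of
connections or braid relations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cubical and globular categories}

\subsubsection*{The known equivalences}

Strict higher categories can be built out of globes or out of cubes. The two
choices lead to the same theory, provided the cubes carry the extra
degeneracies known as connections \cite{BS76}. Brown and Higgins proved this
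for $\omega$-groupoids, by comparing both sides with crossed complexes
\cite{BH81a,BH81b}. Al-Agl, Brown and Steiner proved it for
$\omega$-categories \cite{ABS02}. Their functor $\gamma$ extracts a globular
$\omega$-category from a cubical one, and its quasi-inverse $\lambda$ is a
cubical nerve.

\subsubsection*{Invertibility above dimension \texorpdfstring{$p$}{p}}

Between these two cases lie the $(\omega,p)$-categories, whose cells of
dimension greater than $p$ are invertible. Their cubical version is due to
Lucas \cite{L18}, and has since been formalised in part and applied to
rewriting by Malbos, Massacrier and Struth \cite{MMS24,MMS25}. Our purpose is
to simplify the proof of the main result of \cite{L18}:

\begin{repmain}
For every $p \in \mathbb N \cup \{\omega\}$, the functors $\lambda$ and
$\gamma$ restrict to an equivalence of categories
$\Cat{(\omega,p)} \simeq \CCat{(\omega,p)}$.
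\end{repmain}

We keep the definitions of \cite{L18} and, like that paper, start from the
equivalence of \cite{ABS02}. Beyond this equivalence we quote only the axioms
and four elementary relations satisfied by the folding operations. No result of
\cite{L18} is used.

\subsection{Invertibility and folding}

\subsubsection*{Two ways of folding a cube}

The $n$-cells of a cubical $\omega$-category $\CC$ carry compositions
$\star_1,\ldots,\star_n$ and folding operations $\psi_1,\ldots,\psi_{n-1}$.
Two composites of the $\psi_i$ are involved in the theorem. The partial folding
$\Theta=\psi_1\cdots\psi_{n-1}$ defines invertibility: a cell $A$ is invertible
when $\Theta A$ has an inverse for $\star_1$. The full folding $\Phi_n$ defines
$\gamma\CC$, whose $n$-cells are the cells $\Phi_n A$. The difficulty is to
pass from inverses of fully folded cells to inverses of partially folded ones.

\subsubsection*{The earlier proof}

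The only proof we know of is that of \cite{L18}. It follows the invertibility
of a cell in each direction through each $\psi_i$, under a hypothesis on the
shell of the cell. This calls for formulas for the inverses of connections
\cite[Lemma 3.1.4]{L18}, which are checked using Higgins's theorem on thin
cells \cite{H05}, and for two pasting arguments that change the direction of an
inverse \cite[Lemmas 3.2.3 and 3.2.4]{L18}. The two foldings are finally
compared by means of the identity $\Phi_n\psi_i=\Phi_n$, which rests on the
braid relations of \cite[Section 5]{ABS02}. Even if one retains only direction
$1$ in this argument, the shells, the inverses of the connections
$\Gamma_1^\alpha$ and this last identity remain.

\subsubsection*{Cylinders}

We call a cell a cylinder if all its faces in directions other than $1$ are
identities for $\star_1$. Every cell $\Theta A$ is a cylinder. The operation
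$\psi_1$, which is the one that interferes with $\star_1$, fixes cylinders. The
other $\psi_i$ only compose a cylinder with identities for $\star_1$, and can
be undone in the same way. This gives:

\begin{repkey}
Let $A\in\CC_n$ be a cylinder and $1\le i<n$. Then $\psi_iA$ is a cylinder, and
it has an inverse for $\star_1$ if and only if $A$ does.
\end{repkey}

To invert $\Theta A$, it is therefore enough to invert the globular cell
$\Phi_n\Theta A$. We never need to know that this cell is $\Phi_nA$.

The ingredients have earlier sources. The operation $\Theta$, the shape of the
cells $\Theta A$ and the unfolding diagram are all found in Higgins
\cite[Proposition 1.2 and Lemma 1.5]{H05}, and unfolding goes back to
\cite{ABS02}. Closure of inverses under composition, and its combination with
unfolding, are used by Lucas: the invertibility statement in Proposition
\ref{prop:key} is a special case of the easy parts of
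\cite[Lemmas 3.2.3 and 3.2.4]{L18}. Our contribution is to show that this
special case suffices, and that it follows directly from the axioms. The
general criteria for $R_i$- and $T_i$-invertibility in \cite{L18}, and the
results there on chain complexes and transfors, are not reproved here.

\subsection{Organisation}

Section \ref{sec:recall} fixes the notation and states what we take from
\cite{ABS02}. Section \ref{sec:cylinders} introduces cylinders and proves
Proposition \ref{prop:key}. The theorem follows in Section
\ref{subsec:equivalence}. Section \ref{subsec:groupoids} is a complement, on
which the theorem does not depend: it identifies the case $p=0$ with that of
cubical $\omega$-groupoids.

\section{Cubical categories}\label{sec:recall}

This section contains only known material, taken from
\cite[Sections 2 and 3]{ABS02}. Composites of cells are written in
diagrammatic order, and $\alpha,\beta$ range over $\{-,+\}$.

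\subsection{Cubical \texorpdfstring{$\omega$}{omega}-categories}

A cubical $\omega$-category $\CC$ (always with connections) has sets of cells
$\CC_n$ for $n\ge0$, faces $\partial_i^\alpha:\CC_n\to\CC_{n-1}$, degeneracies
$\epsilon_i:\CC_{n-1}\to\CC_n$ and partial compositions $\star_i$ on $\CC_n$
for $1\le i\le n$, and connections $\Gamma_i^\alpha:\CC_{n-1}\to\CC_n$ for
$1\le i<n$. The axioms are (2.1)--(2.7) of \cite{ABS02}. We use them in the
following form, where an \emph{$i$-identity} means a cell in $\im\epsilon_i$.

\begin{itemize}
\item[(C1)] Each $\star_i$ is the composition of a category with objects
$\CC_{n-1}$, arrows $\CC_n$, source $\partial_i^-$, target $\partial_i^+$ and
identities $\epsilon_i$. For $i\neq j$, the interchange law
\[
(A\star_iB)\star_j(C\star_iD)=(A\star_jC)\star_i(B\star_jD)
\]
holds whenever both sides are defined. A composite of $j$-identities, in any
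direction, is a $j$-identity.

\item[(C2)] The maps $\partial_k^\alpha$ and $\Gamma_k^\alpha$ for $k\ne i$,
and $\epsilon_k$ for all $k$, are functors from $\star_i$ to $\star_{i'}$. Here
$i'=i$ if $i<k$. Otherwise $i'=i-1$ for $\partial_k^\alpha$, and $i'=i+1$ for
$\epsilon_k$ and $\Gamma_k^\alpha$. In particular, \emph{for $k\ge2$ these maps
send $1$-identities to $1$-identities}, and
$\epsilon_k\epsilon_1=\epsilon_1\epsilon_{k-1}$.

\item[(C3)] For $\{u,v\}=\{i,i+1\}$, in either order:
\begin{gather*}
\partial_i^\alpha\partial_{i+1}^\beta=\partial_i^\beta\partial_i^\alpha,
\qquad
\partial_u^\alpha\Gamma_i^\alpha=\id,
\qquad
\partial_u^\alpha\Gamma_i^{-\alpha}=\partial_u^\alpha\epsilon_v
=\epsilon_i\partial_i^\alpha,\\
\Gamma_i^\alpha\epsilon_i=\epsilon_i\epsilon_i=\epsilon_{i+1}\epsilon_i,
\qquad
\Gamma_i^+x\star_u\Gamma_i^-x=\epsilon_vx.
\end{gather*}
\end{itemize}

\begin{defn}
The \emph{folding operations} on $\CC_n$ are defined, for $1\le i<n$ and
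$m\le n$, by
\begin{gather}
\psi_iA=\Gamma_i^+\partial_{i+1}^-A\;\star_{i+1}\;A\;\star_{i+1}\;
\Gamma_i^-\partial_{i+1}^+A, \label{eq:fold}\\
\Theta=\psi_1\psi_2\cdots\psi_{n-1},
\qquad
\Phi_m=\psi_1(\psi_2\psi_1)\cdots(\psi_{m-1}\cdots\psi_1). \notag
\end{gather}
An empty composite of operations is the identity map.
\end{defn}

The four relations that we quote are part of \cite[Proposition 3.3]{ABS02}:
\begin{equation}\label{eq:relations}
\partial_k^\alpha\psi_i=\psi_i\partial_k^\alpha\ \ (k>i+1),
\qquad
\partial_{i+1}^\alpha\psi_i=\epsilon_i\partial_i^\alpha\partial_{i+1}^\alpha,
\qquad
\psi_i\epsilon_{i+1}=\epsilon_i,
\qquad
\partial_m^\alpha\Phi_m=\epsilon_1^{m-1}(\partial_1^\alpha)^m.
\end{equation}
Since $\Gamma_i^\alpha\epsilon_i=\epsilon_{i+1}\epsilon_i$, we also read off
from \eqref{eq:fold} that
\begin{equation}\label{eq:fixed}
\psi_iA=A\quad\text{if $\partial_{i+1}^-A$ and $\partial_{i+1}^+A$ are
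$i$-identities.}
\end{equation}

\subsection{The globular \texorpdfstring{$\omega$}{omega}-category of a
cubical one}

Write $\Cat\omega$ and $\CCat\omega$ for the categories of strict globular and
cubical $\omega$-categories.

\begin{thm}[\cite{ABS02}]\label{thm:ABS}
There are quasi-inverse equivalences $\gamma:\CCat\omega\to\Cat\omega$ and
$\lambda:\Cat\omega\to\CCat\omega$. The set of $n$-cells of $\gamma\CC$ is
$\Phi_n(\CC_n)$. Sources, targets, identities and composition of $n$-cells
along $(n-1)$-cells are given in $\gamma\CC$ by $\partial_1^-$, $\partial_1^+$,
$\epsilon_1$ and $\star_1$.
\end{thm}

The cells of $\gamma\CC$ can be recognised from their faces
\cite[Proposition 3.5]{ABS02}. We include the short verification.

\begin{lem}\label{lem:globular}
A cell $A\in\CC_n$ lies in $\Phi_n(\CC_n)$ if and only if
$\partial_m^\alpha A\in\im\epsilon_1^{m-1}$ for $2\le m\le n$ and $\alpha=\pm$.
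In that case $A$ is fixed by every $\psi_i$.
\end{lem}
\begin{proof}
The word $\Phi_n$ begins with $\Phi_m$, so the condition is necessary by the
last relation of \eqref{eq:relations}. If it holds, then
$\partial_{i+1}^\alpha A$ is an $i$-identity, because
$\epsilon_1^i=\epsilon_i\epsilon_1^{i-1}$. By \eqref{eq:fixed} every $\psi_i$
fixes $A$, and so $A=\Phi_nA$.
\end{proof}

\section{Invertibility of cylinders}\label{sec:cylinders}

In Section \ref{subsec:cyl} we define cylinders and show that $\Theta$ produces
them. In Section \ref{subsec:unfold} we show that further folding has no effect
on their invertibility. We fix a cubical $\omega$-category $\CC$ and an integer
$n\ge1$.

\subsection{Cylinders}\label{subsec:cyl}

\begin{defn}
A cell $A\in\CC_n$ is \emph{$R_j$-invertible} if it is an isomorphism for the
composition $\star_j$. Following \cite[Definition 3.2.1]{L18}, it is
\emph{invertible} if $\Theta A$ is $R_1$-invertible. We call $A$ a
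\emph{cylinder} if $\partial_k^\alpha A$ is a $1$-identity for $2\le k\le n$
and $\alpha=\pm$.
\end{defn}

By (C2), every $1$-identity is a cylinder, and it is of course
$R_1$-invertible.

\begin{lem}\label{lem:closure}
Cylinders are closed under all the compositions $\star_i$. So are
$R_j$-invertible cells, for each $j$.
\end{lem}
\begin{proof}
The face $\partial_k^\alpha(A\star_iB)$ is $\partial_k^\alpha A$,
$\partial_k^\alpha B$ or a composite of the two. With (C1), this proves the
first claim.

The second is clear for $i=j$. Suppose $i\ne j$, and let $A'$ and $B'$ be the
$\star_j$-inverses of $A$ and $B$. By (C2), both $\partial_i^+A'$ and
$\partial_i^-B'$ are inverse to $\partial_i^+A=\partial_i^-B$, so
$A'\star_iB'$ is defined. By interchange,
\[
(A\star_iB)\star_j(A'\star_iB')=(A\star_jA')\star_i(B\star_jB'),
\]
which is a $j$-identity. The same holds in the other order.
\end{proof}

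\begin{lem}[{\cite[Proposition 1.2]{H05}}]\label{lem:theta}
For every $A\in\CC_n$, the cell $\Theta A$ is a cylinder.
\end{lem}
\begin{proof}
Let $k\ge2$. By the first three relations of \eqref{eq:relations}, there is a
cell $z$ such that
\[
\partial_k^\alpha\Theta A
=\psi_1\cdots\psi_{k-2}\,\partial_k^\alpha\,\psi_{k-1}\cdots\psi_{n-1}A
=\psi_1\cdots\psi_{k-2}\,\epsilon_{k-1}z
=\epsilon_1z. \qedhere
\]
\end{proof}

\subsection{Folding and unfolding}\label{subsec:unfold}

\begin{lem}[{see \cite[Lemma 1.5]{H05}}]\label{lem:unfold}
Let $A\in\CC_n$ and $1\le i<n$. Set $a^\alpha=\partial_i^\alpha A$ and
$b^\alpha=\partial_{i+1}^\alpha A$. Then
\begin{equation}\label{eq:unfold}
A=(\epsilon_ia^-\star_{i+1}\Gamma_i^+b^+)\;\star_i\;\psi_iA\;\star_i\;
(\Gamma_i^-b^-\star_{i+1}\epsilon_ia^+).
\end{equation}
\end{lem}
\begin{proof}
Let $c^{\alpha\beta}=\partial_i^\alpha b^\beta=\partial_i^\beta a^\alpha$.
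Consider the following array, whose rows are composed by $\star_{i+1}$ and whose
columns are composed by $\star_i$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
\epsilon_i\epsilon_ic^{--} & \epsilon_ia^- & \Gamma_i^+b^+\\ \hline
\Gamma_i^+b^- & A & \Gamma_i^-b^+\\ \hline
\Gamma_i^-b^- & \epsilon_ia^+ & \epsilon_i\epsilon_ic^{++}\\ \hline
\end{array}
\]
It is composable by (C3): the entries around $A$ meet it along $a^\pm$ and
$b^\pm$, the two connections of a column meet along $b^\pm$, and the six other
shared faces are of the form $\epsilon_ic^{\alpha\beta}$. The top left and
bottom right entries are identities in both directions. Composing the rows
first therefore gives the right-hand side of \eqref{eq:unfold}. The columns
compose to $\epsilon_{i+1}b^-$, $A$ and $\epsilon_{i+1}b^+$, so composing them
first gives $A$.
\end{proof}

\begin{prop}\label{prop:key}
Let $A\in\CC_n$ be a cylinder and $1\le i<n$. Then $\psi_iA$ is a cylinder, and
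it is $R_1$-invertible if and only if $A$ is.
\end{prop}
\begin{proof}
If $i=1$, then $\psi_1A=A$ by \eqref{eq:fixed}. If $i\ge2$, then the faces
$a^\alpha$ and $b^\alpha$ are $1$-identities, and by (C2) so are the cells
$\epsilon_ia^\alpha$ and $\Gamma_i^\beta b^\alpha$. Thus \eqref{eq:fold} and
\eqref{eq:unfold} express each of $\psi_iA$ and $A$ as a composite of the other
with $1$-identities. Lemma \ref{lem:closure} gives both claims.
\end{proof}

\section{Cubical and globular \texorpdfstring{$(\omega,p)$}{(omega,p)}-categories}

We deduce the theorem in Section \ref{subsec:equivalence}, working one
dimension at a time. In Section \ref{subsec:groupoids} we apply the same
unfolding formula to $\omega$-groupoids.

\subsection{The equivalence}\label{subsec:equivalence}

\begin{defn}
An $n$-cell of a globular $\omega$-category, with $n\ge1$, is \emph{invertible}
if it has an inverse for composition along $(n-1)$-cells. Let
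$p\in\mathbb N\cup\{\omega\}$. A globular or cubical $\omega$-category is an
\emph{$(\omega,p)$-category} if its $n$-cells are invertible for all $n>p$.
These form full subcategories $\Cat{(\omega,p)}$ and $\CCat{(\omega,p)}$ of
$\Cat\omega$ and $\CCat\omega$.
\end{defn}

\begin{prop}\label{prop:characterisation}
For a cubical $\omega$-category $\CC$ and $n\ge1$, the following are
equivalent:
\begin{enumerate}
\item Every $n$-cell of $\CC$ is invertible.
\item Every $n$-cell of $\gamma\CC$ is invertible.
\item Every cylinder in $\CC_n$ is $R_1$-invertible.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{(1) $\Rightarrow$ (2).} Let $A\in\Phi_n(\CC_n)$. By Lemma
\ref{lem:globular} we have $A=\Theta A$, so $A$ has a $\star_1$-inverse $B$ in
$\CC_n$. For $m\ge2$, the face $\partial_m^\alpha B$ is inverse to the
$1$-identity $\partial_m^\alpha A$, hence equal to it. By Lemma
\ref{lem:globular} again, $B$ belongs to $\gamma\CC$.

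\emph{(2) $\Rightarrow$ (3).} Let $A$ be a cylinder. The cell $\Phi_nA$ belongs
to $\gamma\CC$, so it is $R_1$-invertible. As $\Phi_n$ is a composite of
operations $\psi_i$, Proposition \ref{prop:key} shows that $A$ is
$R_1$-invertible.

\emph{(3) $\Rightarrow$ (1).} Each $\Theta A$ is a cylinder, by Lemma
\ref{lem:theta}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1.3]{L18}}]\label{thm:main}
For every $p \in \mathbb N \cup \{\omega\}$, the functors $\lambda$ and
$\gamma$ restrict to an equivalence of categories
$\Cat{(\omega,p)} \simeq \CCat{(\omega,p)}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:characterisation}, $\CC$ is an $(\omega,p)$-category
if and only if $\gamma\CC$ is. If $\C$ is a globular $(\omega,p)$-category,
then so is $\gamma\lambda\C\cong\C$, and hence $\lambda\C$ is a cubical one.
Both functors therefore restrict. The subcategories being full, so do the
natural isomorphisms $\gamma\lambda\cong\id$ and $\lambda\gamma\cong\id$.
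\end{proof}

\subsection{The case of groupoids}\label{subsec:groupoids}

Call an $n$-cell \emph{totally invertible} if it is $R_j$-invertible for all
$1\le j\le n$. A cubical $\omega$-groupoid is a cubical $\omega$-category whose
cells are all totally invertible. To read the case $p=0$ of Theorem
\ref{thm:main} as the equivalence of Brown and Higgins, one has to know that
these are exactly the cubical $(\omega,0)$-categories
\cite[Corollary 4.1.4]{L18}. This too can be proved without thin cells.

We need one more axiom, the transport law \cite[(2.6)(iii)]{ABS02}. After
identities are removed, it says that for $\{u,v\}=\{i,i+1\}$,
\begin{equation}\label{eq:transport}
\Gamma_i^-(x\star_iy)=(\Gamma_i^-x\star_v\epsilon_uy)\star_u\Gamma_i^-y.
\end{equation}

\begin{lem}\label{lem:connections}
If $x$ is totally invertible, then so are $\epsilon_ix$ and $\Gamma_i^\alpha x$.
\end{lem}
\begin{proof}
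The cell $\epsilon_ix$ is an identity in direction $i$, and (C2) covers its
other directions. It also covers the directions other than $i$ and $i+1$ for
$\Gamma_i^\alpha x$. Let $\{u,v\}=\{i,i+1\}$, let $y$ be the $\star_i$-inverse
of $x$, and set $W=\Gamma_i^-y\star_v\epsilon_ux$. By \eqref{eq:transport} and
(C3), both $W\star_u\Gamma_i^-x$ and
$(\Gamma_i^-x\star_v\epsilon_uy)\star_u\Gamma_i^-y$ are identities in
directions $u$ and $v$. Since $\epsilon_uy\star_v\epsilon_ux$ is a
$v$-identity, interchange gives
\[
\Gamma_i^-x\star_uW
=(\Gamma_i^-x\star_v\epsilon_uy\star_v\epsilon_ux)\star_u
 (\Gamma_i^-y\star_v\epsilon_ux)
=\big((\Gamma_i^-x\star_v\epsilon_uy)\star_u\Gamma_i^-y\big)\star_v\epsilon_ux
=\epsilon_ux.
\]
So $\Gamma_i^-x$ is $R_u$-invertible. Then so is $\Gamma_i^+x$, because
$\Gamma_i^+x\star_u\Gamma_i^-x=\epsilon_vx$ is $R_u$-invertible.
\end{proof}

The next lemma is the usual passage from vertical to horizontal inverses in a
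$2$-category (compare \cite[Lemma 1.4]{AM11}).

\begin{lem}\label{lem:horizontal}
Let $A$ be an $R_1$-invertible cylinder. If $\partial_1^-A$ and $\partial_1^+A$
are totally invertible, then so is $A$.
\end{lem}
\begin{proof}
Fix $j\ge2$. Let $\bar A$ be the $\star_1$-inverse of $A$, and set
$X=\epsilon_1\partial_1^-A$ and $Y=\epsilon_1\partial_1^+A$. By (C2), $X$ and
$Y$ have $\star_j$-inverses $X'$ and $Y'$, which are $1$-identities. As $A$ is
a cylinder, the cells $A$, $\bar A$, $X$ and $Y$ have the same faces in
direction $j$. We can thus form $B=X'\star_j\bar A\star_jY'$, and we have
$\epsilon_1\partial_1^-B=X'$ and $\epsilon_1\partial_1^+B=Y'$. By interchange,
\begin{align*}
A\star_jB&=(X\star_jB)\star_1(A\star_jY')
=(\bar A\star_jY')\star_1(A\star_jY')=Y\star_jY',\\
B\star_jA&=(X'\star_jA)\star_1(B\star_jY)
=(X'\star_jA)\star_1(X'\star_j\bar A)=X'\star_jX.
\end{align*}
Both results are $j$-identities.
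\end{proof}

\begin{cor}
The cubical $(\omega,0)$-categories are exactly the cubical $\omega$-groupoids.
\end{cor}
\begin{proof}
In a cubical $\omega$-groupoid every $\Theta A$ is $R_1$-invertible.
Conversely, let $\CC$ be a cubical $(\omega,0)$-category. We show by induction
on $n$ that all $n$-cells are totally invertible, the case $n=0$ being vacuous.
Let $A\in\CC_n$ with $n\ge1$. The cell $\Theta A$ is totally invertible by
Lemmas \ref{lem:theta} and \ref{lem:horizontal}. For any $B\in\CC_n$, the
degeneracies and connections in the unfolding \eqref{eq:unfold} of $B$ are
totally invertible by Lemma \ref{lem:connections}. So, by Lemma
\ref{lem:closure}, $B$ is totally invertible as soon as $\psi_iB$ is. Applying
this $n-1$ times leads from $\Theta A$ back to $A$.
\end{proof}

\end{document}
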